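\documentclass[a4paper,11pt]{article}

\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\SFVS}{\textsc{Subset FVS}\xspace}
\newcommand{\ESFVS}{\textsc{Edge Subset FVS}\xspace}
\newcommand{\FVS}{\textsc{FVS}\xspace}
\newcommand{\DTMWC}{\textsc{Deletable Terminal Multiway Cut}\xspace}

\title{A cubic-vertex kernel for Subset Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \textsc{Subset Feedback Vertex Set} one has to meet, with at most $k$ vertices, all cycles of an undirected graph that pass through a given set $S$. Hols and Kratsch showed that this problem has a randomized kernel with $\Oh(k^9)$ vertices. We give a randomized kernel with $\Oh(k^3)$ vertices and $\Oh(k^4)$ edges. The number of vertices matches the best bound known for the special case of \textsc{Multiway Cut} with deletable terminals. If a factor of $1+\varepsilon$ may be lost in the solution size, then the same construction needs only $\Oh(k^2/\varepsilon)$ vertices.

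We work with the equivalent version in which $S$ consists of edges. A deterministic flow argument lowers the degree of any vertex to $\Oh(k)$, and with it the size of $S$ to $\Oh(k^2)$. We then mark vertices using a gammoid in which the edges of $S$ share $\Oh(k)$ sources through an approximate solution. This keeps the relevant part of the exterior square at dimension $\Oh(k^2)$.
\end{abstract}

\section{Introduction}

An instance of \textsc{Subset Feedback Vertex Set} (\SFVS) consists of an undirected graph $G=(V,E)$, a set $S\subseteq V$, and an integer $k$. The task is to decide whether deleting at most $k$ vertices can destroy all cycles through $S$. The case $S=V$ is \textsc{Feedback Vertex Set} (\FVS). Thomass\'e~\cite{Thomasse} found a kernel with $\Oh(k^2)$ vertices for \FVS, and Iwata~\cite{Iwata} improved its constant and its running time. No kernel of size $\Oh(k^{2-\varepsilon})$ exists for either problem unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$~\cite{DellM}.

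Fixed-parameter tractability of \SFVS is due to Cygan et al.~\cite{CyganPPW} and to Kawarabayashi and Kobayashi~\cite{KK}, and the problem can be solved in time $4^k n^{\Oh(1)}$~\cite{IWY}. Answering a question of Cygan et al., Hols and Kratsch~\cite{HK} gave a randomized kernel with $\Oh(k^9)$ vertices. They reduce the size of $S$ to $\Oh(k^4)$ and then shrink the graph to $\Oh(|S|^2k)$ vertices with the matroid methods of Kratsch and Wahlstr\"om~\cite{KW}. Smaller kernels are known for restricted inputs such as split graphs~\cite{PRST}. To our knowledge, the bound for general graphs has not been improved.

A natural benchmark is \DTMWC, in which a set of terminals has to be pairwise separated by deleting at most $k$ vertices, possibly including terminals. It reduces to \SFVS with the same parameter (see~\cite{CyganPPW,HK}), and the best kernel that we know for it is the randomized one with $\Oh(k^3)$ vertices from~\cite{KW}. Recently, Koana and Kumabe~\cite{KoanaK} derandomized several other kernels of~\cite{KW}, and Eiben, Sharma, and Wahlstr\"om~\cite{ESW} obtained deterministic quasi-polynomial kernels for \textsc{Vertex Multiway Cut} and related problems.

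\subparagraph{Our work.}
We bring \SFVS down to the benchmark. Both theorems below also hold for \ESFVS, where $S$ is a set of edges.

\begin{theorem}\label{thm:main}
\SFVS has a randomized polynomial kernelization that maps $(G,S,k)$ to an instance $(G',S',k')$ with $k'\le k$, with $|S'|\in\Oh(k^2)$, and with $\Oh(k^3)$ vertices and $\Oh(k^4)$ edges. No-instances are always mapped to no-instances. Yes-instances are mapped to yes-instances, except with probability exponentially small in the input size.
\end{theorem}

One would like to have $\Oh(k^2)$ vertices, as for \FVS. We do not achieve this for exact kernelization, but we do achieve it with an arbitrarily small loss, in the spirit of lossy kernelization~\cite{LPRS}.

\begin{theorem}\label{thm:approx}
There is a randomized polynomial-time algorithm that, given an instance $(G,S,k)$ of \SFVS and $\varepsilon\in(0,1]$, computes a pair $(G',S')$ with $\Oh(k^2/\varepsilon)$ vertices and the following property. If $(G,S,k)$ is a yes-instance then, except with exponentially small probability, every $c$-approximate solution for $(G',S')$ can be turned in polynomial time into a $(1+\varepsilon)c$-approximate solution for $(G,S)$.
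\end{theorem}

Like the kernel of Hols and Kratsch, ours works on the edge version and has two parts.

The first part (Section~\ref{sec:kernel}) assumes that $|S|\in\Oh(k^2)$ and that we know a solution $Z$ with $\Oh(k)$ vertices and $\Oh(k^2)$ incident edges. It rests on a principle of Kratsch and Wahlstr\"om, which Hols and Kratsch carried over to \SFVS by means of dominant solutions and Hall's theorem. One represents a suitable gammoid by vectors. Modulo a subspace that depends on an unknown optimal solution $X$, the vectors around a vertex then span at least two dimensions if it is a vertex of $X$ that we are looking for, and at most one if it is outside $X$. Such vertices can be found by computing bases in the exterior square. In~\cite{HK} every endpoint of an edge of $S$ is a source of the gammoid, which even for $|S|\in\Oh(k^2)$ gives only $\Oh(k^5)$ vertices.

Our main new ingredient is a gammoid with shared sources. The graph $G-Z$ is a forest of so-called bubbles, joined by the edges of $S$. We root this forest and feed each edge of $S$ from a constant number of copies of the vertices of $Z$ that are attached below it. Sharing has two risks: a source may reach places where it has to be blocked, and it may be needed in too many places. Both are excluded by exchange arguments (Lemmas~\ref{lem:crowded} and~\ref{lem:surplus}), which use that deleting the vertices of $Z$ below an edge destroys all cycles through that edge. Each bubble also gets at most one private source, and these add only $\Oh(k^2)$ dimensions. One round of marking therefore selects $\Oh(k^2)$ vertices. We show that $r$ rounds preserve the optimum up to a factor of $1+2/r$, and that $k$ rounds preserve it exactly.

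The second part (Section~\ref{sec:reduce}) establishes the assumptions of the first in deterministic polynomial time. Its main rule lowers the degree of any given vertex to $16k$. The rule is modelled on Iwata's degree reduction for \FVS~\cite{Iwata}, which uses the persistence of a half-integral relaxation; we replace the relaxation by one maximum flow into an approximate solution. This rule and one rule from~\cite{HK} give $|S|\le 128k^2$.

\section{Preliminaries}\label{sec:prelim}

Undirected graphs may have loops and parallel edges. Let $G=(V,E)$ and $S\subseteq E$. The endpoints of the edges of $S$ are the \emph{terminals}, and a cycle with an edge in $S$ is an \emph{$S$-cycle}. A set $X\subseteq V$, of any size, is a \emph{solution} if $G-X$ has no $S$-cycle, and $\opt(G,S)$ is the minimum size of a solution. \ESFVS asks whether $\opt(G,S)\le k$. An edge that is deleted from $G$ is also dropped from $S$.

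The vertex and edge versions are equivalent~\cite{CyganPPW}. In one direction, replace the vertex set $S$ by the set of its incident edges. In the other, subdivide each edge of $S$ and let the new vertices form the special set; a solution can always trade a new vertex for a neighbor. Both translations preserve the optimum and let us translate solutions, and the second adds only $|S|$ vertices and edges. From now on $S$ is a set of edges.

We use two descriptions of a graph $H$ without $S$-cycles. First, $H$ has no $S$-cycle if and only if contracting each component of $H-S$ to a node leaves a forest, whose edges are those of $S$ in $H$. Second, let $\lambda(e)\in\F_2^S$ be the unit vector of $e$ if $e\in S$, and zero otherwise. A \emph{potential} of $H$ is a map $\pi\colon V(H)\to\F_2^S$ with $\pi(u)+\pi(v)=\lambda(e)$ for each edge $e$ with endpoints $u,v$. The labels on a cycle sum to zero exactly if it is not an $S$-cycle. Hence $H$ has no $S$-cycle if and only if it has a potential. This is the usual view of \ESFVS as a group feedback problem~\cite{CPP}.

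Even, Naor, and Zosin~\cite{ENZ} gave a polynomial-time $8$-approximation algorithm for the vertex-weighted version of \SFVS. We need it in the following form.

\begin{lemma}\label{lem:approx}
Given $(G,S,k)$ and a set $U\subseteq V$, one can in polynomial time either find a solution of size at most $8k$ that avoids $U$, or conclude that no solution of size at most $k$ avoids $U$.
\end{lemma}

\begin{proof}
Pass to the vertex version. Give weight $8k+1$ to $U$ and to the subdivision vertices, and weight $1$ to all other vertices. If the approximation algorithm returns a set of weight at most $8k$, then this set is as required. Otherwise the minimum weight exceeds $k$.
\end{proof}

\subparagraph{Parameterized complexity.}
A \emph{kernelization} is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance whose size and parameter are bounded by a function of $k$. A \emph{randomized} kernelization may violate equivalence with small probability. We assume $k\geq 1$ for input instances, since the case $k=0$ can be decided directly.

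\subparagraph{Gammoids and exterior squares.}
Let $D$ be a digraph with a set $\Sigma$ of \emph{sources}. A set $I$ of nodes is \emph{linked} if there are $|I|$ node-disjoint paths from $\Sigma$ to $I$, where paths of length zero are allowed. The linked sets form a matroid, the \emph{gammoid} of $(D,\Sigma)$. A \emph{representation} assigns a vector $g(a)$ to each node $a$ such that a set is linked if and only if its vectors are linearly independent. The following result is our only use of randomness.

\begin{lemma}[Marx~\cite{Marx}]\label{lem:marx}
Given $(D,\Sigma)$ and an integer $p$, one can compute in randomized time polynomial in $|D|+p$ vectors over a finite field that represent the gammoid with probability at least $1-2^{-p}$.
\end{lemma}

Every representation has the following property:
\begin{equation}\label{eq:span}
\text{if every path from $\Sigma$ to $a$ meets a set $N$, then $g(a)\in\operatorname{span} g(N)$.}
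\end{equation}
Indeed, disjoint paths from $\Sigma$ to $N\cup\{a\}$ can be cut off at their first nodes in $N$, so $N\cup\{a\}$ and $N$ have the same rank.

The \emph{exterior square} $\Lambda^2L$ of a vector space $L$ is spanned by the products $x\wedge y$ with $x,y\in L$, and it has dimension $\binom{\dim L}{2}$. In coordinates, $x\wedge y$ is the vector of $2\times2$ minors of the matrix with columns $x,y$. Thus $x\wedge y=0$ if and only if $x$ and $y$ are dependent. A linear map $q$ induces a linear map with $x\wedge y\mapsto q(x)\wedge q(y)$. If $Q$ is a subspace of $L$ and $0\ne x\wedge y\in\Lambda^2Q$, then $x,y\in Q$. The use of exterior products for selecting representative elements goes back to Lov\'asz~\cite{Lovasz}.

\section{Randomized kernelization for prepared instances}\label{sec:kernel}

A triple $(G,S,Z)$ is \emph{prepared} if $G$ has no loops, every terminal has degree at most two, and $Z$ is a solution that contains no terminal. Throughout this section we fix such a triple. Let $\ell$ be the number of edges with an endpoint in $Z$, and put
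\[
d=25|Z|^2+\ell+|S|.
\]

\begin{proposition}\label{prop:kernel}
Given a prepared triple $(G,S,Z)$ and integers $r,p\ge1$, one can compute, in randomized time polynomial in $|G|+p$, a loopless graph $G'$ with $S\subseteq E(G')$ and at most $|Z|+2|S|+rd$ vertices such that every solution for $(G',S)$ is a solution for $(G,S)$. With probability at least $1-2^{-p}$ we have $\opt(G',S)\le(1+2/r)\,\opt(G,S)$ and, if $r\ge\opt(G,S)$, even $\opt(G',S)=\opt(G,S)$.
\end{proposition}

We first study how an optimal solution interacts with $Z$. Then we define the gammoid, and a quotient of its representation in which the vertices of that solution stand out. Finally, we mark vertices and remove the unmarked ones.

\subparagraph{Analyzing solutions.}
As in~\cite{CyganPPW,HK}, the components of $G-Z-S$ are called \emph{bubbles}. The bubbles and the edges of $S$ form a forest, and we root each of its trees arbitrarily. Every $e\in S$ then has an \emph{upper} endpoint in a parent bubble and a \emph{lower} endpoint in a child bubble $B_e$. Let $V_e$ be the union of $B_e$ and all its descendants, and let $Z_e$ be the set of vertices of $Z$ with a neighbor in $V_e$.

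\begin{lemma}\label{lem:below}
Let $e\in S$. Every $S$-cycle that meets $V_e$, and in particular every cycle through $e$, contains a vertex of $Z_e$.
\end{lemma}

\begin{proof}
In $G-Z_e$ the only edge that leaves $V_e$ is $e$. A cycle of $G-Z_e$ that meets $V_e$ therefore stays inside $V_e$. It avoids $Z$, so it is not an $S$-cycle.
\end{proof}

It is convenient to allow the deletion of edges of $S$. A \emph{mixed solution} is a set $X\subseteq V\cup S$ such that $G-X$ has no $S$-cycle. Replacing each edge by an endpoint turns it into a solution, so the minimum size of a mixed solution is $\opt(G,S)$. Adapting a notion of~\cite{HK}, we call a mixed solution \emph{dominant} if it has minimum size and, subject to this, the fewest elements in $V\setminus Z$.

Fix a dominant mixed solution $X$. It is used only in the analysis. Put
\[
X_0=X\cap(V\setminus Z),\qquad A=Z\setminus X,\qquad A_e=Z_e\setminus X\quad(e\in S).
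\]
The set $X_0$ contains no terminal: a terminal has degree at most two, so it could be replaced by an incident edge of $S$. Dominance also gives
\begin{equation}\label{eq:dominant}
|R|\ge|Y|+1\quad\text{if $\emptyset\ne Y\subseteq X_0$, $R\subseteq Z\cup S$, and $(X\setminus Y)\cup R$ is a mixed solution.}
\end{equation}

An edge $e\in S$ is \emph{active} if $A_e\neq\emptyset$. The components of $G-X-S$ are called \emph{regions}. Unlike bubbles, they may contain vertices of $A$. The regions and the active edges of $S\setminus X$ form a forest $F_X$. A set $Y\subseteq X_0$ \emph{sees} a region if some vertex of $Y$ has a neighbor in it. The next lemma refines the replacement argument of~\cite{HK} by offering a second way to pay for an edge.

\begin{lemma}\label{lem:exchange}
Let $Y\subseteq X_0$ and $R\subseteq Z\cup S$, and root the trees of $F_X$ in any way. Suppose that $e\in R$ or $A_e\subseteq R$ holds whenever $e$ joins a region seen by $Y$ to its parent. Then $(X\setminus Y)\cup R$ is a mixed solution.
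\end{lemma}

\begin{proof}
Let $E'$ consist of these parent edges and of all inactive edges of $S$. By Lemma~\ref{lem:below}, no cycle of $G-((X\setminus Y)\cup R)$ uses an edge of $E'$. So it suffices to show that $G-(X\setminus Y)-E'$ has no $S$-cycle. In the forest $F_X-E'$ the regions seen by $Y$ lie in pairwise different trees. Since $Y$ contains no terminal, putting $Y$ back only merges some of these regions and creates new isolated nodes. The result is still a forest.
\end{proof}

Now fix one rooting of $F_X$, and let $e(K)$ be the edge from a non-root region $K$ to its parent. An edge is \emph{reversed} if it equals $e(K)$ for the region $K$ that contains its upper endpoint; these are the edges on which our two rootings disagree. A bubble is \emph{plain} if it contains no vertex of $X$, has no neighbor in $A$, and contains the upper endpoint of exactly one active edge. Note that a plain bubble is also a region, and that $X_0$ does not see it. An edge of $S$ is \emph{crowded} if it is active, it is not reversed, and its upper endpoint lies in a bubble that is not plain. Edges of $S\cap X$ may be crowded.

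\begin{lemma}\label{lem:crowded}
Each crowded edge $e$ can be assigned a vertex of $A_e$ such that no vertex is used more than four times.
\end{lemma}

\begin{proof}
By Hall's theorem it suffices to show, for each $A'\subseteq A$, that at most $4|A'|$ crowded edges satisfy $A_e\subseteq A'$. Let $S'$ be the set of all active edges $e$ with $A_e\subseteq A'$ that are not reversed. Let $U$ consist of the vertices in $\bigcup_{e\in S'}V_e$ and of the edges of $S$ incident with them. By Lemma~\ref{lem:below}, every $S$-cycle that meets $U$ also meets $(X\cap Z)\cup A'$. Hence $(X\setminus U)\cup A'$ is a mixed solution, and $|X\cap U|\le|A'|$.

Call $e\in S'$ \emph{final} if $e\in X$, or $B_e$ meets $X$, or $B_e$ has a neighbor in $A$. The bubbles $B_e$ are pairwise disjoint, so at most $|X\cap U|\le|A'|$ edges are final for one of the first two reasons. For any other final edge $e$, the bubble $B_e$ lies in one region $K$ together with a neighbor $z\in A_e\subseteq A'$. As $e$ is an edge of $F_X$ and is not reversed, we have $e=e(K)$, so $z$ determines $e$. Thus there are at most $2|A'|$ final edges.

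If $e\in S'$ is not final, then $B_e$ is a region and $e=e(B_e)$. Define the \emph{children} of $e$ to be the active edges whose upper endpoint is in $B_e$. There is at least one, because $A_e\ne\emptyset$ and $B_e$ has no neighbor in $A$. Each child $f$ belongs to $S'$, because $A_f\subseteq A_e$ and $f\neq e(B_e)$. We obtain a rooted forest with node set $S'$ whose leaves are the final edges. If $f$ is the only child of $e$, then $B_e$ is plain and $f$ is not crowded. Finally, a rooted forest with $m$ leaves has at most $2m$ nodes that are not an only child, as one sees by contracting each only child into its parent. This gives the bound $4|A'|$.
\end{proof}

\subparagraph{Setting up the gammoid.}
We define a digraph $D$ that does not depend on $X$. Its nodes are the vertices of $V\setminus Z$, seven nodes $z^0,\dots,z^6$ for each $z\in Z$, and two nodes $e\up,e\dn$ for each $e\in S$. It has the following arcs:
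\begin{itemize}
\item both orientations of every edge of $G-Z-S$;
\item an arc from $z^0$ to each neighbor of $z$ in $V\setminus Z$;
\item an arc from $e\up$ to the upper endpoint of $e$, and one from $e\dn$ to the lower endpoint of $e$;
\item arcs from $z^1,\dots,z^6$ to $e\up$ whenever $z\in Z_e$.
\end{itemize}
The set $\Sigma$ of sources consists of all nodes $z^i$ and all nodes $e\dn$. We compute vectors $g(a)$ over a field $\F$ by Lemma~\ref{lem:marx}. In Lemmas~\ref{lem:dimension} to~\ref{lem:marking} we assume that they represent the gammoid.

The nodes $z^0$, $e\up$, and $e\dn$ are called \emph{entries}. An \emph{entry of} a set $C\subseteq V\setminus Z$ is an entry with an arc into $C$. Every path from $\Sigma$ to $V\setminus Z$ contains exactly one entry and continues from there inside a single bubble. For $v\in V\setminus Z$, the \emph{products at $v$} are the vectors $g(a)\wedge g(b)$ where $a$ and $b$ are in-neighbors of $v$ in $D$.

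\begin{lemma}\label{lem:dimension}
The products at all vertices of $V\setminus Z$ span a space of dimension at most $d$.
\end{lemma}

\begin{proof}
Let $L$ be the span of the $7|Z|$ vectors $g(z^i)$. By~\eqref{eq:span} it contains every $g(e\up)$. For a bubble $B$, let $L_B\subseteq L$ be spanned by the vectors of its entries of the forms $z^0$ and $e\up$. Then $\sum_B\dim L_B\le\ell+|S|$. A root bubble has no further entry, and the bubble $B_e$ has the single further entry $e\dn$. By~\eqref{eq:span}, the vector of an in-neighbor of $v\in B$ is spanned by those of the entries of $B$. Hence the products at $v$ lie in $\Lambda^2L$ if $B$ is a root, and in $\Lambda^2L+g(e\dn)\wedge L_B$ if $B=B_e$. The total dimension is at most $\binom{7|Z|}{2}+\ell+|S|\le d$.
\end{proof}

\subparagraph{A quotient that singles out the solution.}
To each region $K$ we associate a set of entries, its \emph{ports}. A plain bubble has no ports. For any other region $K$, the ports are the nodes $z^0$ with $z\in K\cap Z$ and, unless $K$ is isolated in $F_X$, one \emph{edge port}. To define the latter, let $e=e(K)$ if $K$ is not a root, and let $e$ be any edge of $F_X$ at $K$ if it is. The edge port is that one of $e\up,e\dn$ whose arc ends in $K$. We note two consequences of the definitions.
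\begin{enumerate}
\item[(a)] If $e\up$ is the edge port of $K$, then either $e=e(K)$ is reversed, or $K$ is a root and $e$ is crowded.
\item[(b)] A region that is seen by $X_0$ and has no port is isolated in $F_X$.
\end{enumerate}

Let $I$ be the set of the following nodes of $D$:
\begin{itemize}
\item the vertices of $X_0$, and the nodes $z^0,\dots,z^6$ for $z\in Z\cap X$;
\item all nodes $e\dn$ that are not ports;
\item all nodes $e\up$ with $e$ crowded that are not ports.
\end{itemize}
For each region $K$ with ports $a_1,\dots,a_m$, where $m\ge1$, we form $m-1$ vectors
\[
h_{K,j}=\sum_{i=1}^m\xi_{K,j,i}\,g(a_i)\qquad(1\le j<m),
\]
whose coefficients are distinct indeterminates. From here on the analysis takes place over the field $\F(\xi)$ of rational functions in these indeterminates. Let $q$ be the quotient map modulo the span of $g(I)$ and of all vectors $h_{K,j}$, and write $\bar a=q(g(a))$. The matrix $(\xi_{K,j,i})_{j,i}$ has rank $m-1$, so the images of the ports of any one region span at most one dimension.

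For $Y\subseteq V\setminus Z$ let $\delta(Y)$ be the dimension of the span of all $\bar a$ where $a$ is an in-neighbor of a vertex of $Y$. We write $\delta(v)$ for $\delta(\{v\})$.

\begin{lemma}\label{lem:outside}
Every $v\in V\setminus(Z\cup X_0)$ satisfies $\delta(v)\le1$.
\end{lemma}

\begin{proof}
Let $C$ be the component of $G-Z-S-X_0$ that contains $v$. It lies in one bubble $B$ and in one region $K$. Every path from $\Sigma$ to an in-neighbor of $v$ meets $X_0\subseteq I$ or an entry of $C$. By~\eqref{eq:span} it suffices to show that the images of the entries of $C$ span at most one dimension.

An entry of $C$ of the form $z^0$ or $e\dn$ is in $I$ or is a port of $K$. If $e$ is inactive, then all in-neighbors of $e\up$ are in $I$, so the image of $e\up$ is zero by~\eqref{eq:span}. It remains to consider the entries $e\up$ of $C$ with $e$ active. If $B$ is plain, then there is only one of them, and $K=B$ has no ports, so we are done. If $B$ is not plain, then $e$ is crowded or reversed. In the first case $e\up$ is in $I$ or is a port of $K$. In the second case $e=e(K)$, and $e\up$ is the edge port of $K$. So every entry of $C$ with a nonzero image is a port of $K$, and the claim follows.
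\end{proof}

The next lemma is the core of the argument. It says that vertices of $X_0$ with a small value of $\delta$ can be exchanged cheaply.

\begin{lemma}\label{lem:surplus}
For every nonempty $Y\subseteq X_0$ there are sets $Y'$ and $R$ with $Y\subseteq Y'\subseteq X_0$ and $R\subseteq Z\cup S$ such that $(X\setminus Y')\cup R$ is a mixed solution and $|R|\le|Y'|+\delta(Y)-1$. In particular, $\delta(x)\ge2$ for every $x\in X_0$.
\end{lemma}

\begin{proof}
The last statement follows from the first and~\eqref{eq:dominant}. Put $\delta=\delta(Y)$. We build an auxiliary digraph $H$ with three layers. The first layer consists of the \emph{demands}: the vertices of $X_0$ and $\delta+1$ \emph{extra} demands. The second consists of the regions that have a port, and the third of the nodes $z^5,z^6$ for $z\in A$. A demand $u\in X_0$ has arcs to the regions of the second layer that it sees, and each extra demand has arcs to those seen by $Y$. If $K$ is a non-root region of the second layer and $e(K)$ is reversed, then $K$ has arcs to $z^5$ and $z^6$ for all $z\in A_{e(K)}$. The \emph{targets} are all other regions of the second layer and all nodes of the third.

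\medskip\noindent
\emph{Step 1: $H$ has no $|X_0|+\delta+1$ disjoint paths from the demands to the targets.}
Suppose that it has. Then every demand gets a region of its own, and we call these regions \emph{used}. For a used region $K$, let $u\in X_0$ be its demand or, if the demand is extra, a vertex of $Y$ that sees $K$. We choose a path $P_K$ in $D$ from a port of $K$ to $u$ with all inner nodes in $K\setminus Z$. If $K$ meets $Z$, take a shortest path from $K\cap Z$ through $K$ to $u$ without edges of $S$, and replace its first vertex $z$ by $z^0$. Otherwise start at the edge port and use that $K$ is connected. For an extra demand we then drop the last node of $P_K$. The paths of the extra demands thus end in distinct in-neighbors $b_0,\dots,b_\delta$ of vertices of $Y$. All paths $P_K$ are pairwise disjoint, and they meet $I$ only in their ends in $X_0$.

In each region with ports we declare one port \emph{open}. For a used region it is the first node of $P_K$. For an unused region it is the edge port if there is one, and any port otherwise. Let $I'$ consist of $I$ and of all ports that are not open.

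We claim that $I'\cup\{b_0,\dots,b_\delta\}$ is linked in $D$. Consider a node $e\up$ that lies in $I'$ or starts a path $P_K$. It is in $I$ or is the edge port of a used region. By~(a), either $e$ is crowded, or $e=e(K)$ is reversed for a used region $K$. In the first case Lemma~\ref{lem:crowded} gives $e\up$ a private in-neighbor among the sources $z^1,\dots,z^4$ with $z\in A$. In the second case the path through $K$ in $H$ gives it a private in-neighbor among the sources $z^5,z^6$ with $z\in A$. None of these sources is in $I'$. So all these nodes $e\up$ can be reached by disjoint arcs from $\Sigma$. All other first nodes of paths $P_K$, and all other nodes of $I'\setminus X_0$, are themselves sources. This proves the claim.

We can substitute zeros and ones for the indeterminates so that, for each $K$, the vectors $h_{K,j}$ become the vectors of the ports of $K$ that are not open. By the claim, the list consisting of $g(I)$, all $h_{K,j}$, and $g(b_0),\dots,g(b_\delta)$ is linearly independent after this substitution. Some maximal minor of the list is therefore a nonzero polynomial, and the list is independent over $\F(\xi)$. Hence $\bar b_0,\dots,\bar b_\delta$ are independent, contrary to $\delta(Y)=\delta$.

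\medskip\noindent
\emph{Step 2: a small separator of $H$ gives an exchange.}
By Menger's theorem, some set of at most $|X_0|+\delta$ nodes meets all paths from the demands to the targets. Let $M$ be the set of demands outside this set, and let $P$ be its part in the second and third layers. Then $|P|\le|M|-1$, and in particular $M\ne\emptyset$. Let $Y'=(M\cap X_0)\cup Y$ if $M$ contains an extra demand, and let $Y'=M$ otherwise. Put
\[
A'=\{z\in A\mid z^5,z^6\in P\}.
\]
Every region $K$ with a port that is seen by $Y'$ either lies in $P$, or has a reversed parent edge with $A_{e(K)}\subseteq A'$.

If $A'\ne\emptyset$, let $R$ consist of $A'$ and of the edges $e(K)$ for the non-root regions $K\in P$. Then $|R|\le|P|-|A'|\le|P|-1$. If $A'=\emptyset$, then all regions with a port that are seen by $Y'$ lie in $P$, because reversed edges are active. In this case we root $F_X$ anew so that one of these regions, if there is any, becomes a root, and we let $R$ consist of the new parent edges of the others. Then $R=\emptyset$ or $|R|\le|P|-1$. In both cases $(X\setminus Y')\cup R$ is a mixed solution, by~(b) and Lemma~\ref{lem:exchange}.

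Now~\eqref{eq:dominant} rules out $R=\emptyset$ and gives $|Y'|<|R|\le|P|-1\le|M|-2$. Thus $Y'\neq M$, so $M$ contains an extra demand and $Y\subseteq Y'$. Finally, $|M|\le|Y'|+\delta+1$ yields $|R|\le|Y'|+\delta-1$.
\end{proof}

\subparagraph{Marking vertices.}
The algorithm starts with no marked vertices and performs $r$ rounds. Each round begins with an empty list. As long as the list has fewer than $d$ elements and some product at an unmarked vertex $v\in V\setminus Z$ lies outside its span, we append this one product to the list and mark $v$. We may stop early once a round marks nothing, so this takes polynomial time. Let $W$ consist of $Z$, the terminals, and the marked vertices. Then $|W|\le|Z|+2|S|+rd$.

\begin{lemma}\label{lem:marking}
The set $W$ contains a solution of size at most $(1+2/r)\,\opt(G,S)$. If $r\ge\opt(G,S)$, then it contains an optimal solution.
\end{lemma}

\begin{proof}
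Since $W$ contains all terminals, it suffices to find a mixed solution of the required size in $W\cup S$. Let $Y=X_0\setminus W$. If $Y=\emptyset$, then we take $X$. Otherwise fewer than $|X|$ vertices of $X_0$ are marked, so some round marks only $\rho<|X|/r$ of them. By Lemma~\ref{lem:dimension}, the final list of this round spans all products at vertices of $Y$.

Apply the map induced by $q$ to this list. By Lemma~\ref{lem:outside}, the products that were chosen at vertices outside $X_0$ become zero. The factors of the remaining $\rho$ products are mapped into a subspace $Q$ of dimension at most $2\rho$. Hence $\bar a\wedge\bar b\in\Lambda^2Q$ for any two in-neighbors $a,b$ of a vertex $y\in Y$. Since $\delta(y)\ge2$, each in-neighbor $a$ of $y$ with $\bar a\ne0$ has a partner $b$ with $\bar a\wedge\bar b\ne0$, and therefore $\bar a\in Q$. We conclude that $2\le\delta(Y)\le2\rho$.

If $r\ge|X|$, then $\rho=0$, which is a contradiction; so in this case $Y=\emptyset$. In general, Lemma~\ref{lem:surplus} gives a mixed solution $(X\setminus Y')\cup R\subseteq W\cup S$ of size at most $|X|+2\rho-1\le(1+2/r)|X|$.
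\end{proof}

\subparagraph{Shrinking the graph.}
It remains to apply the torso operation, as in~\cite{HK}.

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Start with $G[W]$. For every two distinct vertices of $W$ that have neighbors in a common component of $G-W$, add an edge between them that is not in $S$. We do so even if they are already joined by an edge of $S$. Call the result $G'$.

Let $X'\subseteq W$, and let $e\in S$ have no endpoint in $X'$. The components of $G-W$ avoid $X'$ and contain no terminal. Thus the endpoints of $e$ are connected in $G'-X'-e$ if and only if they are connected in $G-X'-e$. So the solutions for $(G',S)$ are exactly the solutions for $(G,S)$ that are contained in $W$. This, like the bound on $|W|$, holds whether or not $g$ represents the gammoid. The remaining claims follow from Lemmas~\ref{lem:marx} and~\ref{lem:marking}.
\end{proof}

\section{Reducing the degrees and the size of \texorpdfstring{$S$}{S}}\label{sec:reduce}

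We now show how to obtain a prepared triple with $d\in\Oh(k^2)$. Consider a step that turns $(G,S,k)$ into $(G',S',k-j)$ with $j\ge0$. We call it \emph{safe} if
\begin{enumerate}
\item[(i)] every solution for $(G',S')$ can be turned in polynomial time into a solution for $(G,S)$ with at most $j$ more vertices, and
\item[(ii)] $\opt(G,S)\le k$ implies $\opt(G',S')\le\opt(G,S)-j$.
\end{enumerate}
A safe step produces an equivalent instance, and a sequence of safe steps is safe. Whenever the parameter becomes negative, we reject the instance.

\subparagraph{The reduction rules.}
The first rule applies to any vertex $z$ of a loopless instance. It needs some notation. Let $Q$ be a solution with $z\notin Q$, and let $\psi$ be a potential of $G-Q$. We define a network $N$ with source $z$ and with the vertices of $Q$ as sinks. It contains $G-Q$, with every edge oriented both ways. For each edge $f$ between some $u\notin Q$ and some $w\in Q$, it also contains the node $(w,\gamma)$ with $\gamma=\psi(u)+\lambda(f)$, and the arcs $u\to(w,\gamma)\to w$. Edges with the same $w$ and $\gamma$ share this node. The sinks have capacity two, the source has unbounded capacity, and all other nodes have capacity one.

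An integral maximum flow in $N$ decomposes into at most $2|Q|$ paths from $z$ to $Q$. We read each of them also as a path in $G$, by choosing edges that gave rise to its arcs, and call these the \emph{flow paths}.

\begin{description}
\item[Rule 1:] Apply Lemma~\ref{lem:approx} with $U=\{z\}$. If no solution of size at most $k$ avoids $z$, then delete $z$ and decrease $k$ by one. Otherwise let $Q$ be the solution found, and delete all edges at $z$ that lie on no flow path.
\end{description}

After Rule 1 the vertex $z$ is gone or has degree at most $2|Q|\le16k$. The second rule applies to a prepared triple $(G,S,Z)$. It is a special case of Rule~3 of~\cite{HK}.

\begin{description}
\item[Rule 2:] If an edge $e\in S$ has an endpoint in a bubble with no neighbor in $Z$, then remove $e$ from $S$ and keep it in $G$.
\end{description}

\subparagraph{Safeness of the rules.}
In the situation of Rule 2, the edge $e$ leaves the bubble, and all edges that leave the bubble are in $S$. Every cycle through $e$ therefore has a second edge in $S$. So the rule does not change the family of $S$-cycles, and it is safe.

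\begin{lemma}\label{lem:degree}
Rule 1 is safe.
\end{lemma}

\begin{proof}
This is clear if $z$ is deleted. Otherwise let $G'$ be the resulting subgraph of $G$. Condition~(ii) is immediate. For~(i), let $X$ be a solution for $G'$. If $z\in X$, then $G-X=G'-X$ and we are done. So let $z\notin X$, and let $\pi$ be a potential of $G'-X$. After adding a constant to $\pi$ we may assume that $\pi(z)=\psi(z)$.

Let $C$ be a set of nodes of minimum total capacity that avoids $z$ and meets all paths from $z$ to $Q$ in $N$. By the max-flow min-cut theorem, each flow path contains exactly one node of $C$, and each node of $C$ lies on as many flow paths as its capacity allows. Let $R\subseteq V\setminus Q$ be the set of vertices that are reachable from $z$ in $N-C$, including $z$.

We say that a node $(w,\gamma)$ \emph{belongs to} $w$, and that every other node belongs to itself. For a vertex $v$, consider the flow paths whose node in $C$ belongs to $v$, and let $\cP_v$ be the set of their initial segments from $z$ to $v$. These segments are paths in $G'$. Their last vertex is outside $R$, and all their other vertices are in $R$. Define
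\[
X^*=(X\setminus R)\cup\{v\mid X\text{ meets a path in }\cP_v\}.
\]
For each $v\in X^*\setminus X$, some path in $\cP_v$ contains a vertex of $X\cap R$. This vertex is not $z$, so it lies on only one flow path. Hence $|X^*|\le|X|$.

Let $\pi^*$ agree with $\psi$ on $R$ and with $\pi$ on $V\setminus(R\cup X^*)$. We show that $\pi^*$ is a potential of $G-X^*$, so that $X^*$ is a solution for $G$. Edges inside $R$ are edges of $G-Q$, and edges of $G-X^*$ with no endpoint in $R$ are edges of $G'-X$. It remains to check an edge $f$ between $u\in R$ and $v\notin R\cup X^*$. With $\gamma=\psi(u)+\lambda(f)$, we have to show that $\pi(v)=\gamma$.

Define the \emph{value} of a path starting in $z$ as $\psi(z)$ plus the sum of the labels of its edges. Since $v\notin X^*$, all paths in $\cP_v$ lie in $G'-X$, and so each of them has value $\pi(v)$. There are three cases.
\begin{itemize}
\item If $v\notin Q$, then $v\in C$, because $u$ is reachable and $v$ is not. The path in $\cP_v$ lies in $G-Q$, so its value is $\psi(v)=\gamma$.
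\item If $v\in Q$ and $(v,\gamma)\in C$, then the flow path through $(v,\gamma)$ is in $\cP_v$, and its value is $\gamma$.
\item If $v\in Q$ and $(v,\gamma)\notin C$, then $(v,\gamma)$ is reachable in $N-C$, so $v\in C$. Then $\cP_v$ contains two flow paths, which pass through different nodes $(v,\gamma_1)$ and $(v,\gamma_2)$. Their values $\gamma_1\ne\gamma_2$ cannot both equal $\pi(v)$, so this case does not occur.
\end{itemize}
Thus $\pi(v)=\gamma$. The set $X^*$ can be computed in polynomial time, which completes the proof.
\end{proof}

\subparagraph{Applying the rules.}

\begin{proposition}\label{prop:prepare}
Given an instance $(G,S,k)$ of \ESFVS, one can in deterministic polynomial time either correctly reject it, or transform it by safe steps into an instance $(G_1,S_1,k_1)$ and find a set $Z$ such that $(G_1,S_1,Z)$ is prepared, $|Z|\le8k$, at most $128k^2$ edges are incident with $Z$, and $|S_1|\le128k^2$.
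\end{proposition}

\begin{proof}
We begin as in~\cite{HK}. Delete all loops that are not in $S$. Replace each edge $uv\in S$ by a path $u,a,b,v$ with new vertices $a,b$, of which only the edge $ab$ is put into $S$. Every cycle through $a$ or $b$ contains $u$. So this step is safe, and some optimal solution avoids the new terminals, all of which have degree two. Apply Lemma~\ref{lem:approx} with $U$ equal to the set of terminals. Either we reject, or we get a prepared triple with $|Z|\le8k$.

Next apply Rule 1 once to each $z\in Z$, and drop deleted vertices from $Z$. The rule only deletes vertices and edges. Hence the triple stays prepared, and at the end at most $8k\cdot16k=128k^2$ edges are incident with $Z$. Finally, apply Rule 2 exhaustively, which also keeps the triple prepared. Now every bubble that contains a terminal has a neighbor in $Z$, so there are at most $128k^2$ such bubbles. The edges of $S_1$ form a forest on them, and thus $|S_1|\le128k^2$.
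\end{proof}

\subparagraph{Combining the two parts.}
By Section~\ref{sec:prelim} it suffices to prove both theorems for \ESFVS. The final translation to \SFVS adds $\Oh(k^2)$ vertices and edges. In both proofs we first apply Proposition~\ref{prop:prepare}, and we return a trivial no-instance if a rejection occurs at any point. For the resulting triple we have
\[
d\le25\cdot64k^2+128k^2+128k^2=1856k^2 .
\]
We then apply Proposition~\ref{prop:kernel} to this triple, with $p$ equal to the input size, and call the resulting graph $G_2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=k$, so that $G_2$ has $\Oh(k^3)$ vertices. If $(G_2,S_1,k_1)$ is a yes-instance, then so is $(G_1,S_1,k_1)$. Conversely, if $\opt(G_1,S_1)\le k_1\le r$, then $\opt(G_2,S_1)=\opt(G_1,S_1)$ with probability at least $1-2^{-p}$. To bound the number of edges, apply Rule 1 once to every vertex of $(G_2,S_1,k_1)$. This gives an equivalent instance of maximum degree at most $16k$, which has $\Oh(k^4)$ edges. At most $128k^2$ of them are special.
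\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Take $r=\lceil2/\varepsilon\rceil$ and return $(G_2,S_1)$, which has $\Oh(k^2/\varepsilon)$ vertices. Suppose that $\opt(G,S)\le k$, and let $j=k-k_1$. By~(ii) and Proposition~\ref{prop:kernel}, with probability at least $1-2^{-p}$ we have $\opt(G_2,S_1)\le(1+\varepsilon)(\opt(G,S)-j)$. A $c$-approximate solution for $(G_2,S_1)$ is also a solution for $(G_1,S_1)$. By~(i) it can be turned into a solution for $(G,S)$ of size at most
\[
(1+\varepsilon)c\,(\opt(G,S)-j)+j\le(1+\varepsilon)c\,\opt(G,S).\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:conclusion}

We have reduced the number of vertices in a kernel for \SFVS from $\Oh(k^9)$ to $\Oh(k^3)$, and to $\Oh(k^2/\varepsilon)$ if a factor of $1+\varepsilon$ may be lost. We leave open whether there is an exact kernel with $\Oh(k^2)$ vertices. The remaining factor of $k$ is the number of marking rounds. It is needed in our analysis when $X_0$ is large but $\delta(X_0)$ is constant, because a round is then only guaranteed to find one new vertex of $X_0$. This situation already arises for \DTMWC, which therefore seems to be the right problem to attack first. In terms of total size, there is also a gap between our $\Oh(k^4)$ edges and the lower bound of~\cite{DellM}.

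It also remains open whether randomness can be avoided. A deterministic polynomial-time representation of gammoids would make both theorems deterministic. The approximate representations of Koana and Kumabe~\cite{KoanaK} do not appear to suffice: their selection theorem concerns tuples with one element from each of several matroids, whereas our products combine two elements of the same gammoid.

\end{document}
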